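# Decomposing inverse semigroup crossed products along arbitrary normal subsemigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sieben decomposed the full twisted crossed product by an inverse semigroup along a normal Clifford subsemigroup. We prove a decomposition for every normal inverse subsemigroup, every quotient and every Fell bundle. It holds without further hypotheses for both full and essential crossed products. For reduced crossed products we determine exactly the quotients $T$ for which it always holds: every $t\in T$ that dominates an idempotent must satisfy $t^{n+1}=t^n$ for some $n$. The same condition characterises the inverse semigroups whose reduced and essential crossed products always agree.

## 1. Introduction

All inverse semigroups are unital, and $E(S)$ denotes the set of idempotents of $S$. A zero element receives no special treatment. An inverse subsemigroup $K\subseteq S$ is *normal* if $E(S)\subseteq K$ and $sKs^*\subseteq K$ for all $s\in S$.

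### Previous results

Extending theorems of Green and Packer–Raeburn, Sieben [Si, Theorems 8.1 and 9.1] wrote a full twisted crossed product by $S$ as an iterated crossed product along a normal subsemigroup $K$. He requires $K$ to be Clifford, so that $S\to S/K$ separates idempotents. His Busby–Smith version also requires an order-preserving cross-section. Buss and Exel [BE] later identified a wider class of twisted actions with regular Fell bundles.

The strongest later decomposition theorems that I know concern groupoids.

* Buss and Meyer [BM1, BM2] decompose full section algebras of Fell bundles over locally compact groupoids, along inverse semigroup gradings and along fibrations.
* Buss, Exel and Meyer [BEM, §8] study the reduced version. They obtain a surjection from the iterated reduced crossed product onto the reduced groupoid algebra. It is injective if the kernel groupoid is closed or inner exact, and they show that it is not injective in general.
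* Hume [Hu, Lemma 7.1] shows that the full C\*-algebra of an open subgroupoid of an étale groupoid embeds with a weak expectation.

Essential crossed products were introduced by Kwaśniewski and Meyer [KM]. Criteria for the reduced and essential algebras of an individual action or groupoid to agree appear in [KM, Hu]. I know of no general decomposition theorem for essential crossed products, even for groupoids.

### Results

A *prehomomorphism* $\varphi:S\to T$ is a map that preserves idempotents, inverses and order, and satisfies $\varphi(ss')\le\varphi(s)\varphi(s')$. Every homomorphism is one. Its *kernel* $K=\varphi^{-1}(E(T))$ is normal.

Let $\mathcal A=(A_s)_{s\in S}$ be a Fell bundle and let $\bullet\in\{\max,\mathrm r,\mathrm{ess}\}$. The spaces
$$B_t^\bullet=\overline{\operatorname{span}}\{A_s:\varphi(s)\le t\}\subseteq C^*_\bullet(\mathcal A),\qquad t\in T,$$
form a Fell bundle $\mathcal B^\bullet$ over $T$. We assume neither separability nor saturation.

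**Theorem A.** *The unit fibre of $\mathcal B^\bullet$ is $C^*_\bullet(\mathcal A|_K)$, and the following hold with canonical maps.*

1. $C^*_{\max}(\mathcal A)\cong C^*_{\max}(\mathcal B^{\max})$.
2. $C^*_{\rm ess}(\mathcal A)\cong C^*_{\rm ess}(\mathcal B^{\rm ess})$.
3. *There are surjections*
$$C^*_{\rm r}(\mathcal B^{\rm r})\xrightarrow{\ \Theta_{\rm r}\ }C^*_{\rm r}(\mathcal A)\longrightarrow C^*_{\rm ess}(\mathcal B^{\rm r})$$
*whose composite is the quotient map.*
4. *If $\mathcal A|_K$ is exact, then $\Theta_{\rm r}$ is an isomorphism.*

*Moreover, every normal $K\subseteq S$ is the kernel of a prehomomorphism for which $\mathcal B^\bullet$ is saturated whenever $\mathcal A$ is.*

Saturated Fell bundles are the same as actions by Hilbert bimodules [BM1]. Thus, for every such action and every normal $K$, there is an inverse semigroup $T$, depending only on $(S,K)$, with
$$A\rtimes S\cong(A\rtimes K)\rtimes T,\qquad A\rtimes_{\rm ess}S\cong(A\rtimes_{\rm ess}K)\rtimes_{\rm ess}T.$$

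**Theorem B.** *For an inverse semigroup $T$, the following are equivalent.*

* (a) *$\Theta_{\rm r}$ is an isomorphism for every prehomomorphism $S\to T$ and every Fell bundle over $S$.*
* (a′) *The same holds for the projections $T\times\Gamma\to T$, with $\Gamma$ a group, and saturated bundles.*
* (b) *$C^*_{\rm r}(\mathcal B)=C^*_{\rm ess}(\mathcal B)$ for every Fell bundle $\mathcal B$ over $T$.*
* (b′) *The same holds for every saturated Fell bundle over $T$.*
* (c) *Whenever $e\le t$ with $e\in E(T)$, there is $n\ge1$ such that $t^{n+1}=t^n$.*

All $E$-unitary inverse semigroups satisfy (c). A finite inverse semigroup with zero satisfies (c) exactly when all its subgroups are trivial.

The main new statements are Theorem A(2), the second surjection in A(3), and Theorem B. Part A(1) removes Sieben's hypotheses. That part, the first surjection in A(3), and A(4) are counterparts of the groupoid results above for arbitrary inverse semigroup Fell bundles.

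We also prove two sharpness results. Every non-exact bundle occurs as the first stage of a failed reduced decomposition (§6). Sieben's Theorem 9.1 becomes false if the cross-section is dropped and his notion of twisted action is kept (§7).

## 2. Fell bundles and relative expectations

For subspaces $X,Y$ of a C\*-algebra, $XY$ is the closed span of products. Ideals are closed and two-sided. For an ideal $I\subseteq A$, we write $[I]\in A^{**}$ for its central support and $I^\perp\subseteq A$ for its annihilator.

A *Fell bundle* over $S$ is a family of closed subspaces $A_s$ of a C\*-algebra such that
$$A_sA_t\subseteq A_{st},\qquad A_s^*=A_{s^*},\qquad A_s\subseteq A_t\quad(s\le t).$$
Every abstract Fell bundle in the sense of [Ex] has this form. The bundle is *saturated* if always $A_sA_t=A_{st}$. Put $A=A_1$.

Let $C_c(\mathcal A)=\bigoplus_s A_s\delta_s$, and let $R$ be its algebraic ideal spanned by the elements $a\delta_s-a\delta_t$ with $s\le t$ and $a\in A_s$. The full algebra $C=C^*_{\max}(\mathcal A)$ is the enveloping C\*-algebra of $C_c(\mathcal A)/R$. Each $A_s$ embeds isometrically in $C$, and we identify it with its image. We call a finite sum of elements of the fibres a *finite element*.

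We have $A_s=A_{ss^*}A_s=A_sA_{s^*s}$. In particular, $A$ contains an approximate unit of $C$. For $e\in E(S)$ the space $A_e$ is an ideal of $A$. Put $p_e=[A_e]$, so that $p_ep_f=p_{ef}$. For $a\in A_s$ and $X\subseteq E(S)$,
$$a\bigvee_{e\in X}p_e=\Big(\bigvee_{e\in X}p_{ses^*}\Big)a\quad\text{in }C^{**}.\tag{1}$$
Indeed, $aA_e\subseteq A_{se}$ gives $ap_e=p_{ses^*}ap_e$. The same argument for $a^*$ gives $p_{ses^*}a=p_{ses^*}ap_e$. Hence $a(1-p_e)=(1-p_{ses^*})a$. Taking finite products and then strong limits proves (1).

The following proposition is due to [BEM] when $K=E(S)$ and the bundle is saturated. Compare also [Hu, Lemma 7.1].

**Proposition 1.** *Let $K\subseteq S$ be an inverse subsemigroup containing $E(S)$, and let $D=C^*_{\max}(\mathcal A|_K)$. Then $D\to C$ is injective. There is a normal conditional expectation $P_K:C^{**}\to D^{**}$ with*
$$P_K(a)=aq_s^K\quad(a\in A_s),\qquad q^K_s=\bigvee\{p_e:e\le s^*s,\ se\in K\}.$$

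*Proof.* **Definition of the map.** Let $M_s\subseteq A_s$ be the closed span of the $A_k$ with $k\in K$ and $k\le s$. If $k,l\le s$, then $k^*l$ is idempotent. So if $m$ is a finite sum of elements of these $A_k$, then $m^*m$ is the same element of $A$ whether computed in $C$ or in $D$. This gives an isometry $\iota_s:M_s\to D$.

Extend it weak\*-continuously to $M_s^{**}\to D^{**}$, viewing $M_s^{**}$ as the weak\* closure of $M_s$ in $C^{**}$. By separate weak\* continuity of multiplication,
$$\iota_s(x)\iota_t(y)=\iota_{st}(xy),\qquad \iota_s(x)^*=\iota_{s^*}(x^*),$$
and $\iota_t$ extends $\iota_s$ when $s\le t$.

For $a\in A_s$ we have $aq_s^K\in M_s^{**}$. Define $P_0:C_c(\mathcal A)\to D^{**}$ by $P_0(a\delta_s)=\iota_s(aq_s^K)$. This is an $A$-bimodule map. It kills $R$, because $q_s^K=p_{s^*s}q_t^K$ for $s\le t$.

**Positivity.** Let $x=\sum_{i=1}^n a_i\delta_{s_i}$, and put
$$r_{ij}=\bigvee\{p_f:f\le s_is_i^*s_js_j^*,\ s_i^*fs_j\in K\}.$$
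Then $r_{ij}=r_{ji}$. Also $r_{ij}r_{jk}\le r_{ik}$, because $(s_i^*fs_j)(s_j^*gs_k)=s_i^*fgs_k$ when $f\le s_js_j^*$.

The map $e\mapsto s_jes_j^*$ carries the idempotents defining $q^K_{s_i^*s_j}$ onto those defining $r_{ij}$. So (1) gives
$$a^*b\,q^K_{s_i^*s_j}=a^*r_{ij}b\qquad(a\in A_{s_i},\ b\in A_{s_j}).\tag{2}$$

Let $z$ run through the minimal projections of the algebra generated by $1$ and the $r_{ij}$. If $z\le r_{ij}$, then $a^*zb\in M^{**}_{s_i^*s_j}$. To see this, replace $b$ by $cb$ in (2) and let $c\in A$ tend weak\* to $z$.

For fixed $z$, the relation $z\le r_{ij}$ is an equivalence relation on a subset of the indices. Summing over its classes $\Lambda$, we get
$$P_0(x^*x)=\sum_z\sum_\Lambda\sum_{i,j\in\Lambda}\iota_{s_i^*s_j}(a_i^*za_j).$$
Since $z$ is central in $A^{**}$, the spaces $A_{s_i}^*zA_{s_j}$, for $i,j\in\Lambda$, are the entries of a C\*-subalgebra of $M_\Lambda(C^{**})$. Applying $\iota_{s_i^*s_j}$ entrywise is a \*-homomorphism on this subalgebra, because $s_i^*s_js_j^*s_k\le s_i^*s_k$. It sends the positive matrix $(a_i^*za_j)$ to a positive matrix, and the sum of the entries of a positive matrix is positive. Hence $P_0(x^*x)\ge0$.

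**Boundedness.** Let $\omega$ be a normal state of $D^{**}$, and apply the GNS construction to $\omega P_0$ on $C_c(\mathcal A)/R$. Each $a\delta_s$ acts boundedly, because $\|a\|^2-a^*a$ has a self-adjoint square root in the unitisation of $A$. So the GNS representation extends to $C$. Thus $|\omega P_0(uxu)|\le\|x\|_C$ for positive contractions $u\in A$.

Letting $u$ run through an approximate unit gives $|\omega P_0(x)|\le\|x\|_C$, and hence $\|P_0(x)\|\le2\|x\|_C$. Therefore $P_0$ extends to a positive map $C\to D^{**}$. Its composite with $D\to C$ is the inclusion $D\subseteq D^{**}$, so $D\to C$ is injective.

The normal extension $P_K$ is a positive unital projection onto $D^{**}$. It has norm one, so it is a conditional expectation by Tomiyama's theorem. ∎

## 3. Reduced and essential algebras

This section recalls the constructions of [BEM, KM]. We include proofs because our bundles need not be saturated.

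Write $P=P_{E(S)}:C^{**}\to A^{**}$. For $a\in A_s$,
$$P(a)=aq_s,\qquad q_s=[J_s],\qquad J_s=\overline{\operatorname{span}}\{A_e:e\in E(S),\ e\le s\}.$$
Note that $A_sJ_s\subseteq A$ and $PP_K=P$.

Define two C\*-seminorms on $A^{**}$:
$$|y|_{\rm r}=\|y\|,\qquad |y|_{\rm ess}=\inf\{\|y[J]\|:J\text{ an essential ideal of }A\}.$$
Both restrict to the norm on $A$.

Suppose $yJ\subseteq A$ for an essential ideal $J$. Then for every ideal $V$,
$$|y[V]|_{\rm ess}=\sup\{\|yc\|:c\in V\cap J,\ \|c\|\le1\}.\tag{3}$$
Indeed, the right side equals $\|y[V][J]\|$, which is at least the left side. Conversely, $\|yc\|=|yc|_{\rm ess}\le|y[V]|_{\rm ess}$ for each such $c$.

For a finite element $x=\sum a_i$ with $a_i\in A_{s_i}$, this applies to $y=P(x)$ and $J=\bigcap_i(J_{s_i}+J_{s_i}^\perp)$. The multiplier $P(x)[J]$ of $J$ is the local-multiplier-valued expectation of $x$ defined in [KM], and its norm is $|P(x)|_{\rm ess}$. By (3) and continuity, for all $x\in C$, all ideals $V\subseteq A$ and $\bullet\in\{\mathrm r,\mathrm{ess}\}$,
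$$|P(x)[V]|_\bullet=\sup\{|P(xc)|_\bullet:c\in V,\ \|c\|\le1\}.\tag{4}$$

**Lemma 2.** *The set $N_\bullet=\{x\in C:|P(x^*x)|_\bullet=0\}$ is the largest ideal on which $|P(\cdot)|_\bullet$ vanishes.*

*Proof.* By the Schwarz inequality, $N_\bullet$ is a closed left ideal on which this seminorm vanishes. It contains every ideal with that property. It remains to show that $N_\bullet a\subseteq N_\bullet$ for $a\in A_s$.

The map $e\mapsto ses^*$ carries the idempotents below $s^*ts$ onto those below both $t$ and $ss^*$. By (1), $aq_{s^*ts}=q_ta$. Hence $P(a^*xa)=a^*P(x)a$ for $x\in A_t$, and so for all $x\in C$. This settles the reduced case.

For the essential case, let $J$ be an essential ideal and put $J'=\{c\in A:A_sc\subseteq JA_s\}$. This ideal contains $A_s^*JA_s$. If an ideal $I$ annihilates $J'$, then $JA_sI=0$. Since $J$ is essential, $A_sIA_s^*=0$. Thus $A_sI=0$, so $I\subseteq J'$ and $I=0$. Hence $J'$ is essential. Since $a[J']=[J]a[J']$, we obtain $|a^*ya|_{\rm ess}\le\|a\|^2|y|_{\rm ess}$ for $y\in A^{**}$, which finishes the proof. ∎

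Put $N_{\max}=0$ and $C^*_\bullet(\mathcal A)=C/N_\bullet$. Write $\|x\|_\bullet$ for the quotient seminorm on $C$. By Lemma 2, these are the reduced and essential algebras of [BEM, KM], and $|P(x)|_\bullet\le\|x\|_\bullet$ for $\bullet\in\{\mathrm r,\mathrm{ess}\}$.

In the situation of Proposition 1, the expectation for $\mathcal A|_K$ is the restriction of $P$. Hence, for all three completions,
$$C^*_\bullet(\mathcal A|_K)\subseteq C^*_\bullet(\mathcal A).\tag{5}$$

An ideal $W\subseteq A$ is *invariant* if $WA_s=A_sW$ for all $s$. The bundle is *exact* if, for every invariant $W$, every $x\in C$ with $P(x^*x)(1-[W])=0$ maps into $WC^*_{\rm r}(\mathcal A)$. This is exactness of the sequence of reduced algebras associated with $W\to A\to A/W$.

**Lemma 3.** *Let $x=\sum_{i=1}^na_i$ with $a_i\in A_{s_i}$. For $\Lambda\subseteq\{1,\dots,n\}$ put*
$$x_\Lambda=\sum_{i\in\Lambda}a_i,\qquad U_\Lambda=\bigcap_{i\in\Lambda}J_{s_i},\qquad W_\Lambda=\sum_{i\notin\Lambda}J_{s_i},$$
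*with $U_\emptyset=A$. Then*
$$\|P(x)\|=\max_\Lambda\ \sup\{\|x_\Lambda c+W_\Lambda\|_{A/W_\Lambda}:c\in U_\Lambda,\ \|c\|\le1\}.$$
*Consequently, for every $x\in C$, the norm $\|P(x)\|$ is the supremum of $\|\pi(P(x))\|$ over the normal extensions of irreducible representations $\pi$ of $A$.*

*Proof.* The central projections $z_\Lambda=[U_\Lambda](1-[W_\Lambda])$ are orthogonal and sum to $1$. For $c\in U_\Lambda$ we have $x_\Lambda c\in A$ and
$$P(x)z_\Lambda c=x_\Lambda c(1-[W_\Lambda]).$$
Taking the supremum of the norms over contractions $c$ proves the formula.

If $\pi$ is irreducible and kills $W_\Lambda$, then $\pi(x_\Lambda c)=\pi(P(x))\pi(c)$. This proves the last claim for finite $x$. The general case follows by continuity. ∎

## 4. Proof of Theorem A

Fix $\varphi:S\to T$ with kernel $K$, and fix $\bullet$. Let $D=C^*_{\max}(\mathcal A|_K)\subseteq C$ and let $\rho:C\to C^*_\bullet(\mathcal A)$ be the quotient map. Write $\mathcal B=\mathcal B^\bullet$. Its unit fibre is $B=\rho(D)$, which is $C^*_\bullet(\mathcal A|_K)$ by (5).

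### 4.1. The full algebra

The maps $A_s\ni a\mapsto\rho(a)\delta_{\varphi(s)}$ respect products, adjoints and inclusions. They define a \*-homomorphism
$$\Psi:C\to C^*_{\max}(\mathcal B),\qquad \Psi|_D=\rho|_D.$$
It is surjective, because $\rho(a)\delta_t=\rho(a)\delta_{\varphi(s)}$ whenever $\varphi(s)\le t$. The inclusions $B_t\subseteq C^*_\bullet(\mathcal A)$ define a \*-homomorphism $\Theta$ with $\Theta\Psi=\rho$. For $\bullet=\max$, this proves A(1).

### 4.2. Comparing the expectations

Now let $\bullet\in\{\mathrm r,\mathrm{ess}\}$. Let $Q:C^*_{\max}(\mathcal B)\to B^{**}$ be the canonical expectation of $\mathcal B$, and put $F=Q\Psi$. For $t\in T$ define ideals
$$V_t=\overline{\operatorname{span}}\{A_e:e\in E(S),\ \varphi(e)\le t\}\subseteq A,$$
$$I_t=\overline{\operatorname{span}}\{B_f:f\in E(T),\ f\le t\}\subseteq B.$$
Thus $Q(b)=b[I_t]$ for $b\in B_t$.

**Lemma 4.** *The ideal $V_t$ is invariant for $\mathcal A|_K$, and $I_t=V_tB$. If $a\in A_s$ and $t=\varphi(s)$, then $aV_t\subseteq D$ and $P_K(a)=a[V_t]$. Moreover $F=\rho^{**}P_K$ on $C$, and*
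$$P(b'ab)=P(b'ab)[V_t]\tag{6}$$
*for all $b,b'$ in the unitisation $\widetilde D$ of $D$.*

*Proof.* If $k\in K$ and $\varphi(e)\le t$, then $\varphi(kek^*)\le\varphi(e)\le t$. By (1), $A_kA_e=A_{kek^*}A_kA_e\subseteq V_tA_k$. Taking adjoints as well, we see that $V_t$ is invariant. In particular $[V_t]$ commutes with $D$.

The ideal $I_t$ is the closed span of the $A_k$ with $k\in K$ and $\varphi(k)\le t$. It contains $V_t$. For such $k$ we have $A_k=A_{kk^*}A_k$ and $\varphi(kk^*)\le\varphi(k)$. Hence $I_t=V_tB$.

Let $t=\varphi(s)$. If $\varphi(e)\le t$, then $\varphi(se)\le t\varphi(e)=\varphi(e)$, so $se\in K$. This gives $aV_t\subseteq D$. Conversely, if $e\le s^*s$ and $se\in K$, then
$$\varphi(e)=\varphi((se)^*se)\le\varphi(se)\le t.$$
Thus $q_s^K=p_{s^*s}[V_t]$, and $P_K(a)=a[V_t]$.

An approximate unit $(u_\lambda)$ of $V_t$ is also one of $I_t$. Taking weak\* limits gives
$$F(a)=\lim\Psi(au_\lambda)=\lim\rho(au_\lambda)=\rho^{**}P_K(a).$$
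Finally, $P_K(b'ab)=b'a[V_t]b=P_K(b'ab)[V_t]$. Applying $P$ gives (6). ∎

We use the following observation twice.

**Lemma 5.** *Let $\Omega$ be a set of states of $A^{**}$ dominated by $|\cdot|_\bullet$. For $d\in D$, let $\|d\|_\Omega$ be its norm in the direct sum of the GNS representations of the functionals $\omega P|_D$, $\omega\in\Omega$. If $y\in C$ satisfies*
$$\omega P(b'(y-d)b)=0\qquad(b,b'\in D,\ \omega\in\Omega),$$
*then $\|d\|_\Omega\le\|y\|_\bullet$.*

*Proof.* The positive functional $\psi=\omega P$ factors through $C^*_\bullet(\mathcal A)$. Therefore
$$|\psi(b'db)|=|\psi(b'yb)|\le\psi(b'b'^*)^{1/2}\,\|y\|_\bullet\,\psi(b^*b)^{1/2}.\qquad∎$$

If $\Omega$ consists of all states dominated by $|\cdot|_\bullet$, then the kernel of $\|\cdot\|_\Omega$ is $N_\bullet\cap D$. In that case $\|d\|_\Omega=\|\rho(d)\|$.

**Proposition 6.** *For every $x\in C$,*
$$|P(x)|_{\rm ess}\le|F(x)|_{\rm ess}\le\|x\|_\bullet,$$
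*where the middle seminorm is taken in $B^{**}$.*

*Proof.* By continuity we may assume that $x=\sum a_i$ with $a_i\in A_{s_i}$. Put $t_i=\varphi(s_i)$, and consider the essential ideal $H=\bigcap_i(I_{t_i}+I_{t_i}^\perp)$ of $B$.

Let $c\in D$ with $\rho(c)\in H$. For each $i$, write $c=c_i+c_i'$ with $c_i\in V_{t_i}D$ and $\rho(c_i')\in I_{t_i}^\perp$. By Lemma 4,
$$d:=\sum_i a_ic_i\in D,\qquad F(x)\rho(c)=\rho(d),\qquad xc-d=\sum_i a_ic_i'.$$
In particular $F(x)H\subseteq B$.

For $b,b'\in\widetilde D$ and $v\in V_{t_i}$ we have $\rho(c_i'bv)=0$, and hence $|P(b'a_ic_i'bv)|_\bullet=0$. By (4) and (6), $|P(b'a_ic_i'b)|_\bullet=0$. Summing over $i$ gives
$$|P(b'(xc-d)b)|_\bullet=0\qquad(b,b'\in\widetilde D).\tag{7}$$
Lemma 5 now yields
$$\|F(x)\rho(c)\|=\|\rho(d)\|\le\|xc\|_\bullet\le\|x\|_\bullet\|\rho(c)\|.$$
By (3), applied to $B$ and $H$, this proves the second inequality.

For the first inequality, let $J=\bigcap_i(V_{t_i}+V_{t_i}^\perp)$. This is an essential ideal of $A$, and $\rho(J)\subseteq H$ because $I_t=V_tB$. For a contraction $c\in J$, equation (7) with $b=b'=1$ gives
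$$|P(xc)|_{\rm ess}=|P(d)|_{\rm ess}\le\|\rho(d)\|=\|F(x)\rho(c)\|\le|F(x)|_{\rm ess}.$$
By (4), the supremum of the left side is $|P(x)[J]|_{\rm ess}=|P(x)|_{\rm ess}$. ∎

### 4.3. Parts (2) and (3)

Take $\bullet=\mathrm{ess}$ and apply Proposition 6 to $x^*x$. It shows that $x\in N_{\rm ess}(\mathcal A)$ if and only if $\Psi(x)\in N_{\rm ess}(\mathcal B)$. Since $\Psi$ is surjective, A(2) follows.

Take $\bullet=\mathrm r$. Proposition 6 gives $N_{\rm r}(\mathcal A)\subseteq\Psi^{-1}(N_{\rm ess}(\mathcal B))$. The map $P|_D$ factors through $B$. Let $P_B:B^{**}\to A^{**}$ be the normal extension of the resulting map. On $C$ we have
$$P=PP_K=P_B\rho^{**}P_K=P_BF.$$
So $F(x^*x)=0$ implies $P(x^*x)=0$. That is, $\Psi^{-1}(N_{\rm r}(\mathcal B))\subseteq N_{\rm r}(\mathcal A)$. These two inclusions prove A(3).

### 4.4. Part (4)

Suppose $\mathcal A|_K$ is exact and $\bullet=\mathrm r$. It suffices to prove $\|F(x)\|\le\|x\|_{\rm r}$ for finite $x=\sum a_i$. By continuity, this forces $\Psi(N_{\rm r}(\mathcal A))\subseteq N_{\rm r}(\mathcal B)$.

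Keep the notation $t_i=\varphi(s_i)$. Fix a set of indices $\Lambda$ and a contraction $c\in\bigcap_{i\in\Lambda}V_{t_i}D$. Put
$$W=\sum_{i\notin\Lambda}V_{t_i},\qquad d=\sum_{i\in\Lambda}a_ic\in D.$$
Let $\Omega$ be the set of states of $A^{**}$ that vanish on $[W]$. By (6), the hypothesis of Lemma 5 holds with $y=xc$. Hence $\|d\|_\Omega\le\|x\|_{\rm r}$.

If $d'\in D$ and $\|d'\|_\Omega=0$, then $P(d'^*d')(1-[W])=0$. By exactness, $\rho(d')\in WB$. Thus the map $D\to B/WB$ factors through the representation defining $\|\cdot\|_\Omega$, and
$$\|\rho(d)+WB\|\le\|d\|_\Omega\le\|x\|_{\rm r}.$$
Every contraction in $\bigcap_{i\in\Lambda}I_{t_i}$ lifts to such a $c$, and $WB=\sum_{i\notin\Lambda}I_{t_i}$. Lemma 3, applied to $\mathcal B$, gives $\|F(x)\|\le\|x\|_{\rm r}$.

### 4.5. Arbitrary normal subsemigroups

Let $K\subseteq S$ be normal. We use a set-theoretic version of the semigroup of slices from [Ex]. Let $T$ consist of the nonempty sets $X\subseteq S$ with
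$$KXK=X,\qquad X^*X\cup XX^*\subseteq K.$$
Under setwise multiplication, $T$ is a monoid with unit $K$, and $XX^*X=X$ for each $X\in T$.

If $X^2=X$, then $X^*=(X^*X)(XX^*)\subseteq K$. Conversely, members $X,Y$ of $T$ contained in $K$ satisfy $XY=X\cap Y$. So the idempotents of $T$ are its members contained in $K$, and they commute. Hence $T$ is an inverse semigroup. Its order is inclusion, since $X\subseteq Y$ is equivalent to $X=YX^*X$.

By normality, $\varphi(s)=KsK$ belongs to $T$. This defines a prehomomorphism with kernel $K$, and $\varphi(s)\le X$ exactly when $s\in X$. Thus $B_X$ is the closed span of the $A_s$ with $s\in X$. If $\mathcal A$ is saturated, then $B_XB_Y=B_{XY}$. This completes the proof of Theorem A. ∎

## 5. Theorem B: sufficiency

**Proposition 7.** *If $S$ satisfies condition (c), then $N_{\rm ess}=N_{\rm r}$ for every Fell bundle over $S$.*

*Proof.* The argument uses unique extension of pure states, in the spirit of [AS].

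Let $K$ be the set of elements of $S$ that dominate an idempotent. It is an upward closed inverse subsemigroup containing $E(S)$. For $a\in A_s$, therefore, $P_K(a)$ equals $a$ if $s\in K$ and $0$ otherwise. So $P_K$ maps $C$ into $D=C^*_{\max}(\mathcal A|_K)$.

Let $x\in N_{\rm ess}$ and put $y=P_K(x^*x)\in D$. Since $P(y)=P(x^*x)$, we have $y^{1/2}\in N_{\rm ess}$, and so $y\in N_{\rm ess}$.

Let $\omega$ be a pure state of $A$. As $A\cap N_{\rm ess}=0$, it extends to a state $\psi$ of $D$ that kills $N_{\rm ess}\cap D$. Extend both states normally to the biduals. By purity, $\omega$ takes the value $0$ or $1$ on each central projection of $A^{**}$. These projections therefore lie in the multiplicative domain of $\psi$.

Let $s\in K$ and $a\in A_s$, and suppose $\psi(a)\ne0$. By (1), $\omega(p_e)=\omega(p_{ses^*})$ for all $e\in E(S)$. Starting from $e=1$, we get $\omega(p_{s^ns^{*n}})=1$ for all $n$. Choose $n$ with $s^{n+1}=s^n$. Then $s^n=s^ns^{*n}$ is an idempotent below $s$, so $\omega(q_s)=1$.

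Thus, whether or not $\psi(a)$ vanishes,
$$\psi(a)=\psi(a)\omega(q_s)=\psi(aq_s)=\omega(P(a)).$$
Hence $\psi=\omega P$ on $D$, and $\omega(P(x^*x))=\psi(y)=0$. This holds for every pure state $\omega$. By Lemma 3, $P(x^*x)=0$. ∎

This proves (c)⇒(b). Theorem A(3) gives (b)⇒(a). It also gives (b′)⇒(a′), because a saturated bundle over $T\times\Gamma$ produces a saturated bundle over $T$. The implications (a)⇒(a′) and (b)⇒(b′) are trivial. The remaining implication (a′)⇒(c) is proved in §6.

**Corollary 8.** *Let $\varphi:S\to T$ have kernel $K$, and suppose $T$ satisfies (c). Then $C^*_{\rm r}(\mathcal A)=C^*_{\rm ess}(\mathcal A)$ if and only if $C^*_{\rm r}(\mathcal A|_K)=C^*_{\rm ess}(\mathcal A|_K)$.*

*Proof.* The forward direction follows from (5). For the converse, the map $\mathcal B^{\rm r}\to\mathcal B^{\rm ess}$ is injective on the unit fibre. By the C\*-identity it is isometric on every fibre, so it is an isomorphism. Theorem A and Proposition 7 give canonical isomorphisms
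$$C^*_{\rm r}(\mathcal A)\cong C^*_{\rm ess}(\mathcal B^{\rm r})\cong C^*_{\rm ess}(\mathcal B^{\rm ess})\cong C^*_{\rm ess}(\mathcal A).\qquad∎$$

## 6. Theorem B: necessity

The use of non-exactness to obstruct a reduced decomposition comes from [BEM]. We show that it works over every $T$ that fails (c).

**Proposition 9.** *Suppose $t\in T$ dominates an idempotent and $t^{n+1}\ne t^n$ for all $n\ge1$. Let $\mathcal G=(G_l)_{l\in L}$ be a non-exact Fell bundle. Then there is a Fell bundle $\mathcal A$ over $T\times L$, saturated if $\mathcal G$ is, for which the map $\Theta_{\rm r}$ associated with $T\times L\to T$ is not injective.*

*Proof.* **A fixed point.** The semigroup $T$ acts on the unital homomorphisms $\chi:E(T)\to\{0,1\}$ by $(s\chi)(f)=\chi(s^*fs)$, defined when $\chi(s^*s)=1$.

The idempotents $e_n=(t^nt^{*n})(t^{*n}t^n)$ decrease. Define $\chi_0(f)=1$ if $f\ge e_n$ for some $n$, and $\chi_0(f)=0$ otherwise. We have $t^*t\ge e_1$, and both $t^*e_nt$ and $te_nt^*$ dominate $e_{n+1}$. Hence $t\chi_0=\chi_0$.

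If $e_n\le t$, then $te_n=e_n$. Since $t^ne_nt^n=t^{2n}$, this would give $t^{2n+1}=t^{2n}$. Therefore
$$\chi_0(e)=0\quad\text{for every idempotent }e\le t.\tag{8}$$

**The bundle.** Let $Y$ be the orbit of $\chi_0$, and let $\mathbb K$ be the compact operators on $\ell^2(Y)$. Let $X_s\subseteq\mathbb K$ be the closed span of the matrix units from $\chi$ to $s\chi$, for $\chi\in Y$ in the domain of $s$. These spaces form a saturated Fell bundle over $T$.

Let $P'$ be the expectation of $\mathcal G$. Choose an invariant ideal $V\subseteq G_1$ and $x\in C^*_{\max}(\mathcal G)$ such that $P'(x^*x)(1-[V])=0$ but the image of $x$ is not in $VC^*_{\rm r}(\mathcal G)$. Put
$$A_{(s,l)}=\overline{X_s\otimes G_l+\mathbb K\otimes G_lV}\subseteq\mathbb K\otimes C^*_{\max}(\mathcal G).$$
This is a Fell bundle over $T\times L$, saturated if $\mathcal G$ is. The kernel of the projection is $K=E(T)\times L$.

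Let $m$ be the rank-one projection at $\chi_0$, so that $m\in X_1\cap X_t$. For $g\in G_l$ define elements of $C=C^*_{\max}(\mathcal A)$ by
$$j(g)=(m\otimes g)\delta_{(1,l)},\qquad j_t(g)=(m\otimes g)\delta_{(t,l)}.$$
The map $j$ extends to a \*-homomorphism on $C^*_{\max}(\mathcal G)$. We have
$$j_t(g)^*j_t(g')=j(g^*g'),\qquad j(g)j_t(g')=j_t(gg')=j_t(g)j(g').$$
So $j_t$ extends to a bounded linear map satisfying the same identities. Extend both maps weak\*-continuously to the biduals.

Choose an idempotent $e\le t$. For $v\in V$, the element $m\otimes gv$ lies in $A_{(e,l)}$, and $(e,l)$ is below both $(1,l)$ and $(t,l)$. Hence $j_t(gv)=j(gv)$. It follows that $j_t(y[V])=j(y[V])$ for every $y$ in the bidual.

**The expectations.** The algebra $m\otimes G_1$ is a corner of $A$. Its intersection with the ideal $A_{(e,f)}$ is $m\otimes G_f$ if $\chi_0(e)=1$, and $m\otimes G_fV$ otherwise. Accordingly, $j(1)p_{(e,f)}$ equals $j([G_f])$ or $j([G_f][V])$.

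Take suprema of these projections, and use (8), the formula for $P$, and Lemma 4. First on fibres, and then for all $y\in C^*_{\max}(\mathcal G)$, we obtain
$$P(j(y))=j(P'(y)),\qquad P(j_t(y))=j(P'(y)[V]),$$
$$P_K(j(y))=j(y),\qquad P_K(j_t(y))=j(y[V]).$$

Put $z=j(x)-j_t(x)$. Then $z^*z=2j(x^*x)-j_t(x^*x)-j_t(x^*x)^*$, so
$$P(z^*z)=2j\big(P'(x^*x)(1-[V])\big)=0.$$
Thus $z$ vanishes in $C^*_{\rm r}(\mathcal A)$.

On the other hand, $F(z)=\rho^{**}j\big(x(1-[V])\big)$. Since $Pj=jP'$ and $j$ is injective on $G_1^{**}$, the map $\rho j$ induces an embedding $C^*_{\rm r}(\mathcal G)\subseteq B$. It therefore also embeds the biduals. The image of $x(1-[V])$ in $C^*_{\rm r}(\mathcal G)^{**}$ is nonzero, by the choice of $x$. Hence $F(z)\ne0$. So $\Psi(z)$ gives a nonzero element of $\ker\Theta_{\rm r}$. ∎

Non-exact discrete groups exist [Gr, Os]. Such a group $\Gamma$ acts on a C\*-algebra with an invariant ideal whose sequence of reduced crossed products is not exact. This gives a non-exact saturated bundle over $\Gamma$. Proposition 9 therefore proves (a′)⇒(c), and Theorem B follows. ∎

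Take $T=\{1,-1,0\}$ and $t=-1$ in Proposition 9. Then $Y$ is a point and $B\cong C^*_{\rm r}(\mathcal G)$. So every non-exact bundle occurs as the first stage of a failed reduced decomposition. In this sense the hypothesis of Theorem A(4) is optimal.

## 7. Twisted actions

A Busby–Smith twisted action with ideals $E_s$ gives a saturated Fell bundle $A_s=E_s\delta_s$ with the same full crossed product [BE]. A Green twisted action of $(S,N)$ with twist $\tau$ gives a bundle over $S/N$, by identifying $a\delta_{ns}$ with $a\tau_n\delta_s$. Theorem A thus applies to both of Sieben's settings.

Suppose the bundle comes from a Busby–Smith action, $K$ is normal and Clifford, and $\varphi:S\to T=S/K$ is the quotient map. Let $v_s\in C^*_\bullet(\mathcal A)^{**}$ be the canonical partial isometries, so that $A_s=A_{ss^*}v_s=v_sA_{s^*s}$.

If $\varphi(s')\le t=\varphi(s)$, then $s'^*s'\le s^*s$, because $\varphi$ separates idempotents. Hence $s'=(s's^*)s$, with $\varphi(s's^*)\le tt^*$. This and the symmetric identity show that $\mathcal B^\bullet$ is saturated and that
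$$B_t=B_{tt^*}v_s=v_sB_{t^*t}.$$
So $\mathcal B^\bullet$ is regular, and by [BE] it comes from a twisted action in the Buss–Exel sense. No order-preserving cross-section is needed.

Buss and Exel do not impose Sieben's requirement that $w_{s,t}=1$ whenever $s$ or $t$ is idempotent. That requirement cannot be kept in the decomposition theorem.

**Proposition 10.** *Without the cross-section hypothesis, the conclusion of [Si, Theorem 9.1] fails for a four-element inverse semigroup, even up to abstract isomorphism.*

*Proof.* Let $S=\{\pm1\}\times\{0,1\}$ and $K=S\setminus\{(-1,1)\}$. Then $K$ is normal and Clifford, and $S/K=\{1,-1,0\}$. Let $S$ act by identity maps on $A=C[-1,1]$, with $E_{(g,1)}=A$ and $E_{(g,0)}=\{f:f(0)=0\}$. Then
$$A\rtimes S=C([-1,1]\times\{\pm1\}),\qquad A\rtimes K=C(X),$$
where $X$ consists of two intervals glued at their midpoints. Call the crossing point $o$.

Suppose a twisted action $(\beta,w)$ of $\{1,-1,0\}$ on $C(X)$, in Sieben's sense, has crossed product isomorphic to $A\rtimes S$. Commutativity forces $\beta_{-1}=\mathrm{id}$. Write $E_0=C_0(U)$ and $u=w_{-1,-1}\in C(X,\mathbb T)$. Sieben's normalisation and the cocycle identity for $(-1,-1,0)$ give $u=1$ on $U$.

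On some neighbourhood $O$ of $o$, the function $u$ has a continuous square root $\sigma$ with $\sigma=1$ on $O\cap U$. Indeed, if $o\in\overline U$, take the principal root near $u(o)=1$. Otherwise choose $O$ disjoint from $U$.

For $x\in O$, evaluation at $x$ together with
$$v_1=1,\qquad v_{-1}=\sigma(x),\qquad v_0=1_U(x)$$
is a covariant representation. The resulting characters are distinct and depend continuously on $x$. This gives a continuous injection of $O$ into two disjoint intervals. That is impossible, because $O$ contains a cross. ∎
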